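\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the almost sure Gaussian limit\\ for traces of circular beta-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li recently proved that, under the natural coupling of the circular beta-ensembles of all sizes, the traces of powers converge almost surely and in $L^2$ to independent complex Gaussians. We give a two-page elementary proof, for every $\beta>0$ and for the same coupling. Expand a trace over closed walks. Each walk turns at both ends of its range, and each turn costs one Verblunsky coefficient. This gives all the convergence statements. The resulting second moment bound and one integration by parts then identify the limit.
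\end{abstract}

\section{Introduction}

Fix $\beta>0$ and put $b=\beta/2$. The circular beta-ensemble C$\beta$E$_n$ is the law of $n$ points $\lambda_j=e^{i\theta_j}$ whose angles have density proportional to
\[
W=\prod_{1\le j<l\le n}|\lambda_j-\lambda_l|^\beta .
\]
We write $Z\sim\C N(0,\sigma^2)$ if the real and imaginary parts of $Z$ are independent $N(0,\sigma^2/2)$ variables. Equivalently, $\E e^{i(cZ+\bar c\bar Z)}=e^{-\sigma^2|c|^2}$ for all $c\in\C$.

\subsection*{The coupling and the theorem}

Let $\eta,\alpha_0,\alpha_1,\dots$ be independent, rotationally invariant complex random variables with
\[
|\eta|=1,\qquad |\alpha_j|^2\sim\mathrm{Beta}\bigl(1,b(j+1)\bigr).
\]
Put $\alpha_{-1}=-1$ and $\rho_j=\sqrt{1-|\alpha_j|^2}$, and define
\[
\Xi_{-1}=(-\alpha_{-1}),\qquad
\Xi_j=\begin{pmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{pmatrix}\quad(j\ge0),
\]
\[
L=\diag(\Xi_0,\Xi_2,\dots),\qquad M=\diag(\Xi_{-1},\Xi_1,\dots).
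\]
Rows and columns are numbered from $0$. Thus $\Xi_j$ occupies the indices $j$ and $j+1$ for $j\ge0$, and $\Xi_{-1}$ occupies the index $0$. The infinite CMV matrix \cite{CMV} is $\cC_\infty=LM$. The $n\times n$ unitary matrix $\cC_n$ is obtained by replacing $\alpha_{n-1}$ by $\eta$ and multiplying the upper left $n\times n$ corners of $L$ and $M$.

The only result from random matrix theory that we quote is the matrix model of Killip and Nenciu \cite[Theorem 1 and Proposition B.2]{KN}:
\begin{equation}\label{KN}
\text{for every $n\ge1$, the eigenvalues of $\cC_n$, in random order, have law C$\beta$E$_n$.}\tag{KN}
\end{equation}
Their theorem lists $\alpha_0,\dots,\alpha_{n-2}$ in the opposite order, and their proposition allows the reversal; see also \cite[\S1.2]{CN}. Statement \eqref{KN} is what makes $(\cC_n)$ a coupling of the ensembles, and it is also the starting point of \cite{CN,Li}.

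We prove Theorems 1 and 2 of Li \cite{Li}, which we state together.

\begin{theorem}\label{main}
Let $\beta>0$.
\begin{enumerate}
\item[(a)] For each $k\ge1$, the series $T_k=\sum_{j\ge0}(\cC_\infty^k)_{jj}$ converges almost surely and in $L^2$. For each $d\ge1$, as $n\to\infty$,
\[
(\tr\cC_n,\tr\cC_n^2,\dots,\tr\cC_n^d)\longrightarrow(T_1,T_2,\dots,T_d)
\quad\text{almost surely and in $L^2$.}
\]
\item[(b)] The variables $T_1,T_2,\dots$ are independent, and $T_k\sim\C N(0,2k/\beta)$. In particular,
\[
-T_1=\sum_{j\ge-1}\alpha_j\bar\alpha_{j+1}\sim\C N(0,2/\beta).
\]
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}

Convergence \emph{in law} has several proofs. For $\beta=2$, Diaconis and Shahshahani \cite{DS} used characters. For all $\beta>0$, Johansson \cite{J88} used a transport argument, and Jiang and Matsumoto \cite{JM} used Jack polynomials. Webb \cite{Webb} combined the moment estimates of \cite{JM} with Dyson Brownian motion and Stein's method. Lambert \cite{La} used the loop equation under an exponentially tilted measure, and controlled the errors by rigidity estimates. These papers prove more in other directions, such as rates or general test functions, but they do not treat the coupling.

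For the coupling, Chhaibi and Najnudel \cite[Proposition 3.1]{CN} proved almost sure convergence of the logarithms of the reversed orthogonal polynomials, whose Taylor coefficients encode truncated traces. They used a martingale argument with exponential moment estimates, and they identified the limit through \cite{JM}.

Li \cite{Li} proved Theorem~\ref{main} without assuming a central limit theorem. There, part (a) uses the Szeg\H{o} recursion, bounds on Taylor coefficients of Blaschke products, a martingale, and a separate path count for the infinite matrix. Part (b) uses a Stein identity for the $\alpha_j$, the Ablowitz--Ladik Poisson brackets of the orthogonal polynomials, an eigenvector identity for the generator of rotations, and the multivariate Stein lemma.

\subsection*{What is new}

Our contribution is the proof, which makes two simplifications.

First, one deterministic observation about the turning points of a closed walk (Lemma~\ref{walks}) replaces all the theory of orthogonal polynomials. It yields the martingale property, the summability of the variances, and both boundary estimates.

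Second, once (a) is known, (b) needs no further estimate. We apply the loop equation to a test function of modulus one. Every error term is then at most quadratic in the traces, so (a) already controls it. No Poisson bracket, Stein lemma, Jack polynomial, diffusion or rigidity estimate is needed.

Several ingredients are classical. Local expansions of CMV traces occur in work on sum rules \cite{GZ,BSZ}. The martingale we obtain is, up to normalization and conjugation, that of \cite{CN,Li}. Lemma~\ref{loop} is the loop equation, whose use for central limit theorems goes back to Johansson \cite{J98}; compare \cite[Lemma 2.1]{La}, the generator computation in \cite{Webb}, and \cite{PV} for the classical groups. Deriving a differential equation for a characteristic function is also standard; see, for example, \cite{LP}. We prove all that we use of these ingredients. Unlike \cite{Li}, we identify the limit in eigenvalue coordinates, so we do not recover its Ablowitz--Ladik interpretation.

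\section{Convergence}

Fix $k\ge1$. For $r\ge0$ put
\[
a_r=\max\{|\alpha_j|:\ j\ge-1,\ \ r-k-1\le j<r\}.
\]

\begin{lemma}\label{walks}
There are polynomials $Q_r$, $r\ge0$, whose coefficients are bounded functions of $\alpha_0,\dots,\alpha_{r-1}$, such that
\begin{equation}\label{Q}
|Q_r(z)|\le 9^k a_r|z|\qquad\text{for }|z|\le1,
\end{equation}
and such that, with $D_r=Q_r(\bar\alpha_r)$, we have for every $n\ge0$
\begin{equation}\label{sums}
\tr\cC_{n+1}^k=\sum_{r<n}D_r+Q_n(\bar\eta),
\qquad
\Bigl|\sum_{j<n}(\cC_\infty^k)_{jj}-\sum_{r<n}D_r\Bigr|\le 9^k\sum_{r=n}^{n+k}a_r .
\end{equation}
\end{lemma}

\begin{proof}
By matrix multiplication, $(\cC_\infty^k)_{jj}$ is the sum of the weights
\[
L_{x_0x_1}M_{x_1x_2}\cdots L_{x_{2k-2}x_{2k-1}}M_{x_{2k-1}x_{2k}}
\]
of the closed walks $j=x_0,x_1,\dots,x_{2k}=j$ whose steps lie alternately in a block of $L$ and a block of $M$. Each increment is $0$ or $\pm1$. A walk is determined by its increments and its maximum, so at most $9^k$ walks have a given maximum.

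Consider a walk with minimum $\ell$ and maximum $r$. Since it is closed, $r-\ell\le k$. Read time cyclically. At any visit to a site $x$, one of the two adjacent steps uses $L$ and the other uses $M$. Hence one uses an entry of $\Xi_{x-1}$ and the other an entry of $\Xi_x$.

The only entry of $\Xi_r$ that avoids the site $r+1$ is $\bar\alpha_r$, so a visit to $r$ forces this factor. The only entry of $\Xi_{\ell-1}$ that avoids the site $\ell-1$ is $-\alpha_{\ell-1}$, so a visit to $\ell$ forces that factor. The weight therefore has the form
\[
v\,\alpha_{\ell-1}\,\bar\alpha_r^{\,m},\qquad m\ge1,
\]
where $v$ is, up to sign, a product of entries of blocks $\Xi_s$ with $s<r$. In particular $|v|\le1$. Also $|\alpha_{\ell-1}|\le a_r$.

Let $Q_r(z)$ be the sum of $v\,\alpha_{\ell-1}z^m$ over all walks with maximum $r$ and any starting point. Then \eqref{Q} holds. The trace of $\cC_{n+1}^k$ is the total weight of the walks with maximum at most $n$, with $\eta$ in place of $\alpha_n$. This is the identity in \eqref{sums}. The difference in \eqref{sums} is the total weight of the walks with $x_0<n\le r$. These have $r\le n+k$, which gives the inequality.
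\end{proof}

For example, $Q_r(z)=-\alpha_{r-1}z$ when $k=1$. This gives the series for $T_1$ in Theorem~\ref{main}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
The Beta law gives
\[
\E|\alpha_j|^4=\frac{2}{(1+b(j+1))(2+b(j+1))},
\]
so $\E a_r^4=O(r^{-2})$. Hence $\sum_r a_r^4<\infty$ almost surely, and $a_r\to0$ almost surely and in $L^2$.

Since $Q_r(0)=0$, and $\alpha_r$ is rotationally invariant and independent of the earlier coefficients, we have $\E[D_r\mid\alpha_0,\dots,\alpha_{r-1}]=0$. By \eqref{Q} and Cauchy--Schwarz,
\[
\E|D_r|^2\le 81^k\,\E\bigl[a_r^2|\alpha_r|^2\bigr]=O(r^{-2}).
\]
Thus $\sum_{r<n}D_r$ is a martingale bounded in $L^2$, and it converges almost surely and in $L^2$. By \eqref{Q}, \eqref{sums} and $a_r\to0$, both $\tr\cC_{n+1}^k$ and $\sum_{j<n}(\cC_\infty^k)_{jj}$ converge to the same limit, in both senses.
\end{proof}

\section{The law of the limit}\label{law}

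Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\cC_n$, and put $p_k=\sum_j\lambda_j^k$ for $k\in\mathbb Z$. Then $p_0=n$ and $p_{-k}=\bar p_k$. By part (a),
\begin{equation}\label{bound}
\sup_n\E|p_k|^2<\infty\qquad\text{for each }k\ne0.
\end{equation}
Write $\partial_j=\partial/\partial\theta_j$.

\begin{lemma}\label{loop}
Under C$\beta$E$_n$, for $k\ge1$ and every smooth function $F$ on the $n$-torus,
\begin{equation}\label{ibp}
\E\bigl[(bn\,p_k+R_k)F\bigr]=i\,\E\sum_{j=1}^n\lambda_j^k\,\partial_jF,
\qquad
R_k:=(1-b)k\,p_k+b\sum_{m=1}^{k-1}p_mp_{k-m}.
\end{equation}
\end{lemma}

\begin{proof}
Where the points are distinct,
\[
-i\,\partial_j\log W=-ib\sum_{l:\,l\ne j}\cot\frac{\theta_j-\theta_l}{2}
=b\sum_{l:\,l\ne j}\frac{\lambda_j+\lambda_l}{\lambda_j-\lambda_l}.
\]
Pairing $(j,l)$ with $(l,j)$ gives
\[
\sum_{j\ne l}\lambda_j^k\,\frac{\lambda_j+\lambda_l}{\lambda_j-\lambda_l}
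=\sum_{j<l}(\lambda_j+\lambda_l)\frac{\lambda_j^k-\lambda_l^k}{\lambda_j-\lambda_l}
=\sum_{m=0}^{k-1}\sum_{j\ne l}\lambda_j^m\lambda_l^{k-m}
=\sum_{m=0}^{k-1}(p_mp_{k-m}-p_k).
\]
Since $-i\,\partial_j\lambda_j^k=k\lambda_j^k$, it follows that
\[
-i\sum_j\partial_j(\lambda_j^kW)=(bn\,p_k+R_k)\,W.
\]
Multiply by $F$ and integrate by parts. This is valid for every $\beta>0$: the function $W$ is periodic and absolutely continuous in each angle, and $|\partial_jW|$ is at most a constant times the integrable function $\sum_{l:\,l\ne j}|\lambda_j-\lambda_l|^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $c_1,\dots,c_d\in\C$, and set $c_{-m}=\bar c_m$ and $c_0=0$. Define
\[
S_n=\sum_{|m|\le d}c_mp_m\in\mathbb R,\qquad
\varphi_n(t)=\E e^{itS_n},\qquad
V=\frac1b\sum_{k=1}^dk|c_k|^2 .
\]
By \eqref{KN} we may apply \eqref{ibp} to $F=e^{itS_n}$. Since $\partial_jF=-tF\sum_m mc_m\lambda_j^m$, we get
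\[
bn\,\E[p_kF]+\E[R_kF]=-it\sum_{|m|\le d}mc_m\,\E[p_{k+m}F],\qquad 1\le k\le d .
\]
Now $|F|=1$. By \eqref{bound} and Cauchy--Schwarz, $\E|R_k|=O(1)$. Likewise $\E|p_{k+m}|=O(1)$, except for $m=-k$, where $p_0=n$. Dividing by $bn$ gives, uniformly for $|t|\le1$,
\[
\E\bigl[p_ke^{itS_n}\bigr]=\frac{it|k|}{b}\,\bar c_k\,\varphi_n(t)+O(1/n).
\]
Conjugating and replacing $t$ by $-t$ shows that this also holds for $-d\le k\le-1$. Multiply by $ic_k$ and sum over $k$:
\[
\varphi_n'(t)=-2Vt\,\varphi_n(t)+O(1/n).
\]
So $e^{Vt^2}\varphi_n(t)$ equals $1$ at $t=0$ and has derivative $O(1/n)$ on $[0,1]$. Hence $\varphi_n(1)\to e^{-V}$. By part (a) and bounded convergence,
\[
\E\exp\Bigl(i\sum_{k=1}^d(c_kT_k+\bar c_k\overline{T_k})\Bigr)=\prod_{k=1}^d e^{-(2k/\beta)|c_k|^2}.
\]
This is the joint characteristic function of independent $\C N(0,2k/\beta)$ variables, $1\le k\le d$. As $d$ is arbitrary, Theorem~\ref{main} is proved.
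\end{proof}

\section{A remark: doing without the matrix model}

This section is not needed for Theorem~\ref{main}. Taken alone, \cite[Theorem 1]{Li} asserts almost sure and $L^2$ convergence to independent Gaussians for \emph{some} coupling of unitary matrices with C$\beta$E$_n$ spectra. We show that this statement follows from Lemma~\ref{loop} even without \eqref{KN}.

Let $p_k$ be the power sums of C$\beta$E$_n$. Taking $F=\bar p_k$ in \eqref{ibp} and dividing by $n$ gives
\begin{equation}\label{second}
\Bigl(b+\frac{(1-b)k}{n}\Bigr)\|p_k\|_2^2=k-b\sum_{m=1}^{k-1}\E\Bigl[p_m\,\frac{p_{k-m}}{n}\,\bar p_k\Bigr].
\end{equation}
Since $|p_{k-m}|\le n$, for $n\ge2k$ we obtain
\[
\tfrac b2\|p_k\|_2^2\le k+b\,\|p_k\|_2\sum_{m=1}^{k-1}\|p_m\|_2 .
\]
Induction on $k$ proves \eqref{bound}. The computation of $\varphi_n(1)$ in Section~\ref{law} then shows that $(p_k)_{k\ge1}$ converges in law in $\C^{\mathbb N}$ to a sequence of independent variables $T_k\sim\C N(0,k/b)$.

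Skorokhod's representation theorem gives a coupling in which the convergence is almost sure. The power sums determine the $n$ points, which we place on the diagonal of a unitary matrix in order of argument.

Finally, we prove $L^2$ convergence by induction on $k$. Suppose that $p_m\to T_m$ in $L^2$ for $1\le m<k$. The factor $p_{k-m}/n$ is bounded by $1$ and tends to $0$ almost surely, so $p_mp_{k-m}/n\to0$ in $L^2$. By \eqref{bound} and \eqref{second}, $\|p_k\|_2^2\to k/b=\|T_k\|_2^2$. Together with almost sure convergence, this gives $p_k\to T_k$ in $L^2$.

\end{document}
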